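\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\A{\mathcal{A}}
\newcommand\K{\mathbb{K}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\DV}{DV}

\title{Edge-weighted Graphs and Freeness of Deformations of Graphical Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deformation of a graphical arrangement consists of hyperplanes $\{x_i-x_j=a\}$, where $a$ runs through a finite set $\Psi_{ij}$.
Suyama and Tsujie characterized the freeness of its cone for $\psi$-graphical arrangements, in which all sets with more than one element lie at a single vertex.
We characterize freeness for arbitrary sets $\Psi_{ij}$ over a field of characteristic zero.
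The main step is a classification of the free multiplicities on all graphical arrangements.
For complete graphs, this proves a conjecture of DiPasquale.
\end{abstract}

{\footnotesize {\it Keywords:} Hyperplane arrangement, Graphical arrangement, Free arrangement, Multiarrangement, Chordal graph, Signed-eliminable graph}

{\footnotesize {\it 2020 MSC:} 52C35, 32S22, 05C22, 13N15}

\section{Introduction}
Let $\K$ be a field of characteristic zero and $V$ a finite set.
Let $\Psi=(\Psi_{ij})$ be a family of finite subsets of $\K$, indexed by the ordered pairs of distinct elements of $V$, with $\Psi_{ji}=-\Psi_{ij}$.
We study the central arrangement
\[
\A_\Psi\coloneqq\{\{z=0\}\}\cup\{\{x_i-x_j=az\}\mid i\neq j,\ a\in\Psi_{ij}\}.
\]
It is the cone over a \textbf{deformation} of the graphical arrangement of the graph $G$ whose edges are the pairs $ij$ with $\Psi_{ij}\ne\emptyset$.
The Shi, Catalan, Linial and Ish arrangements are examples.
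Stanley's $\psi$-graphical arrangement is, up to an empty factor, the case where $V$ has a vertex $0$ with $\Psi_{i0}=\psi(i)$ and all other sets are $\{0\}$ or $\emptyset$.
An arrangement is \textbf{free} if its module of logarithmic derivations is free.

A vertex $v$ is \textbf{$\Psi$-simplicial} if $\Psi_{iv}+\Psi_{vj}\subseteq\Psi_{ij}$ for all distinct $i,j\ne v$.
A \textbf{block} of $G$ is a maximal connected subgraph without a cut vertex.

\begin{theorem}[Zaslavsky {\cite[Theorem 3.2]{Zas}}, Liang--Wang--Zhou \cite{LWZ}]\label{thm:ss}
The arrangement $\A_\Psi$ is supersolvable if and only if each block of $G$ can be emptied by successively deleting its $\Psi$-simplicial vertices.
\end{theorem}

\begin{theorem}[Suyama--Tsujie {\cite[Theorem 1.4]{ST}}]\label{thm:ST}
A $\psi$-graphical arrangement is free if and only if it is supersolvable.
\end{theorem}

The Shi arrangement shows that Theorem \ref{thm:ST} fails for general $\Psi$.
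Freeness has been studied for several further families \cite{Ath,ANN,ATT}.
For arbitrary $\Psi$, Liang, Wang and Zhou \cite{LWZ} recently proved that freeness forces $G$ to be chordal.

A \textbf{multiplicity} $m$ on $V$ assigns an integer $m_{ij}=m_{ji}\ge0$ to each pair of distinct vertices.
Its graph $G$ has the edges $ij$ with $m_{ij}>0$.
With $S=\K[x_v\mid v\in V]$, its module of logarithmic derivations is
\[
D(m)\coloneqq\{\theta\in S^V\mid \theta_i-\theta_j\in(x_i-x_j)^{m_{ij}}S\text{ for all }i\ne j\},
\]
and $m$ is \textbf{free} if $D(m)$ is a free $S$-module.
The degrees of a homogeneous basis are then the \textbf{exponents}.
The Ziegler restriction of $\A_\Psi$ onto $\{z=0\}$ is the multiplicity $m_{ij}=|\Psi_{ij}|$.

We say that a vertex $v$ is \textbf{obstructed at} a pair $kl$ if
\[
m_{vk}>0,\qquad m_{vl}>0,\qquad m_{vk}+m_{vl}\ge m_{kl}+2 .
\]
A vertex obstructed at no pair is a \textbf{free vertex}.
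Deleting vertices creates no obstruction.
Hence deleting free vertices for as long as possible leads to the same subset in any order.
We call this subset the \textbf{core}.

A multiplicity is \textbf{balanced} if $m_{ij}\le m_{ik}+m_{kj}+1$ for all distinct $i,j,k$.
A symmetric family $\eps_{ij}\in\{-1,0,1\}$ is \textbf{signed-eliminable} if $V$ has a total order such that, whenever $i,j<k$ are distinct and $\eps_{ki}\neq0$,
\[
\eps_{kj}=\eps_{ki}\ \Rightarrow\ \eps_{ij}=\eps_{ki},
\qquad\qquad
\eps_{ij}=-\eps_{ki}\ \Rightarrow\ \eps_{kj}\ne0 .
\]
We say that $m$ is of \textbf{ANN type} if it is balanced and $m_{ij}=n_i+n_j+\eps_{ij}$ with $n_i\in\mathbb Z_{\ge0}$ and $\eps$ signed-eliminable.
For $W\subseteq V$, let $q(W)$ be the number of triples in $W$ with $m_{ij}+m_{jk}+m_{ki}$ odd.
Let $\DV(W)$ be the sum of $(m_{ij}-m_{jk}+m_{kl}-m_{li})^2$ over the four-cycles $ijkl$ of the complete graph on $W$.
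We will refer to the inequalities
\begin{equation}\label{eq:DV}
\DV(W)\le(|W|-1)\,q(W)\qquad\text{for all subsets $W$ with }|W|\ge4 .
\end{equation}

\begin{theorem}[Abe--Nuida--Numata {\cite[Theorem 0.3]{ANN}}, DiPasquale {\cite[Theorem 1.1 and Section 4]{DiP}}]\label{thm:ANN}
Let $m$ be balanced with all $m_{ij}>0$.
Then $m$ is free if and only if it satisfies \eqref{eq:DV}, and in that case it is of ANN type.
If $m_{ij}=n_i+n_j+\eps_{ij}$ with $n_i\in\mathbb Z_{\ge0}$ and $\eps_{ij}\in\{-1,0,1\}$, then $m$ is free if and only if $\eps$ is signed-eliminable.
The exponents are then $0$ and the numbers $\sum_i n_i+\sum_{u<v}\eps_{uv}$, where $v$ runs through all vertices but the first.
\end{theorem}

DiPasquale \cite[Section 6]{DiP} conjectured that every free multiplicity with all $m_{ij}>0$ arises from one of ANN type by adding free vertices.
The case $|V|=4$ is a theorem of DiPasquale, Francisco, Mermin and Schweig \cite{DFMS}.

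We call a triangle of $G$ \textbf{nested} if its vertices can be labelled so that $\Psi_{ij}+\Psi_{jk}\subseteq\Psi_{ik}$.
We call it \textbf{arithmetic} if $\Psi_{ij},\Psi_{jk},\Psi_{ki}$ are arithmetic progressions with a common difference $\delta$, and the sum of their three means is $0$ when their total size is odd and $\pm\delta/2$ when it is even.
Our main result is the following.

\begin{theorem}\label{thm:main}
For arbitrary $\Psi$, put $m_{ij}=|\Psi_{ij}|$. The following conditions are equivalent:
\begin{enumerate}[(1)]
\item $\A_\Psi$ is free.
\item Every triangle of $G$ is nested or arithmetic, and the core of every block of $G$ is empty or of ANN type.
\item Every triangle of $G$ is nested or arithmetic, and the core of every block of $G$ is balanced and satisfies \eqref{eq:DV}.
\end{enumerate}
Under these conditions, $\A_\Psi$ is supersolvable if and only if all these cores are empty.
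\end{theorem}

It rests on the next theorem, which proves DiPasquale's conjecture and extends it to all graphs.

\begin{theorem}\label{thm:multi}
For an arbitrary multiplicity $m$, the following conditions are equivalent:
\begin{enumerate}[(1)]
\item $m$ is free.
\item The core of every block of $G$ is empty or of ANN type.
\item The core of every block of $G$ is balanced and satisfies \eqref{eq:DV}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:star}
Suppose that the edges with $|\Psi_{ij}|\ge2$ form a vertex-disjoint union of stars.
Then $\A_\Psi$ is free if and only if it is supersolvable.
\end{corollary}

The case of one star is Theorem \ref{thm:ST}.
That theorem holds over every field, whereas we need characteristic zero, because the exponents in rank two depend on the characteristic.

The paper is organized as follows.
Section \ref{sec:der} develops the algebraic tools.
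Section \ref{sec:exist} gives criteria for the existence of a free vertex.
In Section \ref{sec:core} we show that a free multiplicity on a $2$-connected graph without free vertices is balanced.
Sections \ref{sec:multi} and \ref{sec:proof} complete the proofs of Theorems \ref{thm:multi} and \ref{thm:main}.

\section{Edge-weighted graphs and derivations}\label{sec:der}
We identify a subset $W\subseteq V$ with the subgraph and the multiplicity induced on it, and write $D(W)\subseteq S^W$ for its module.
We write $W+v$ for $W\cup\{v\}$ and $W-v$ for $W\setminus\{v\}$.
An edge of multiplicity $1$ is \textbf{simple}, and an element of $D(W)$ is \textbf{constant} if all its components are equal.
If $m$ is free, then so is every $W$, by localization.

By Wakamiko's theorem \cite{Wak}, a triple with multiplicities $a,b,c$ is free with exponents $0,d,a+b+c-d$, where
\[
d=d(a,b,c)\coloneqq\min\bigl\{\lfloor (a+b+c)/2\rfloor,\ a+b,\ b+c,\ c+a\bigr\}.
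\]
This is also true, and elementary, when one of $a,b,c$ is zero.
Thus elements of degree less than $d$ are constant.
For a balanced triple, $d=\lfloor(a+b+c)/2\rfloor$.

The first lemma is known for complete graphs; see \cite{ATW2,DFMS,DiP}.

\begin{lemma}\label{lem:free}
If $v$ is a free vertex, then $D(V)\to D(V-v)$ is surjective.
Hence $V$ is free if and only if $V-v$ is free, and the additional exponent is $\sum_i m_{vi}$.
\end{lemma}
\begin{proof}
Put $Q=\prod_i(x_v-x_i)^{m_{vi}}$.
We must show that each $\theta\in D(V-v)$ lies in the image of $S/(Q)\to\bigoplus_iS/(x_v-x_i)^{m_{vi}}$.
This is an injection of free modules of equal rank over $\K[x_i\mid i\ne v]$, so it suffices to check at the primes of height one of that ring.
There at most two neighbors $i,j$ of $v$ interact.
Since $m_{ij}\ge m_{vi}+m_{vj}-1$, we have $\theta_i-\theta_j\in((x_v-x_i)^{m_{vi}},(x_v-x_j)^{m_{vj}})$, as required.
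The kernel of $D(V)\to D(V-v)$ is generated by $Qe_v$, and $D(V-v)$ is a direct summand of a free module over $\K[x_i\mid i\neq v]$ whenever $D(V)$ is free, because the surjection is defined by a section over that ring.
More directly, $Qe_v$ is then a minimal generator: its $v$-component is monic in $x_v$, while $D(V)$ is generated by $Qe_v$ and lifts of smaller degree in $x_v$, and every relation among such lifts modulo $Qe_v$ may be chosen free of $x_v$ and so has no $Qe_v$-term.
Thus $D(V)\cong S\oplus D(V-v)$.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $m$ be free and $m_{us}=1$, and suppose that $u$ is a free vertex of $V-s$.
Merge $u$ and $s$ into one vertex, with multiplicity $\max(m_{ui},m_{si})$ to each other vertex $i$.
Then the resulting multiplicity $m^*$ is free.
\end{lemma}
\begin{proof}
Put $Q=\prod_{i\ne s}(x_u-x_i)^{m_{ui}}$ and $\bar S=S/(x_u-x_s)$.
For $\theta\in D(V-u)$, Lemma \ref{lem:free} gives $h$, unique modulo $Q$, with $h\equiv\theta_i$ modulo $(x_u-x_i)^{m_{ui}}$ for all $i\ne u,s$.
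Let $C$ be the image of the map $\theta\mapsto h-\theta_s\in\bar S/(Q)$.
The sequence
\[
0\to S\to D(V)\to D(V-u)\to C\to0
\]
is exact.
So $C$ has projective dimension at most $2$ over $S$, and at most $1$ over $\bar S$.
Hence the kernel of $D(V-u)\otimes\bar S\to C$ is free. This kernel is $D(m^*)$.
\end{proof}

Let $X,Y$ be disjoint connected sets of vertices.
To \textbf{contract} $X$ is to replace all $x_v$ with $v\in X$ by a single variable $x_X$.
The components $\theta_v$ $(v\in X)$ then take a common value $\theta_X$.
Let $m(X,Y)$ be the largest $e$ such that $(x_X-x_Y)^e$ divides $\theta_X-\theta_Y$ for all $\theta\in D(X\cup Y)$.
This number is monotone in $X$ and $Y$, and $m(i,j)=m_{ij}$.
A triple has a basis depending only on the differences of the variables, so
\begin{equation}\label{eq:con}
m(X\cup X',Y)\ge d\bigl(m(X,X'),\,m(X,Y),\,m(X',Y)\bigr)
\end{equation}
for disjoint connected sets $X,X',Y$ with $X$ adjacent to $X'$.
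We say that $X$ is \textbf{obstructed at} $kl$ if $m(X,k)$ and $m(X,l)$ are positive with sum at least $m_{kl}+2$.
By \eqref{eq:con},
\begin{equation}\label{eq:up}
\text{if $X$ is obstructed at $kl$, then } m(X+k,l)>m_{kl}.
\end{equation}

Put $g_{kl}(\theta)\coloneqq(\theta_k-\theta_l)/(x_k-x_l)^{m_{kl}}$.
The next lemma is our main tool: an obstruction forces a derivation of small degree.

\begin{lemma}\label{lem:key}
Let $m$ be free and let $v$ be obstructed at $kl$.
Then there is a homogeneous $\theta\in D(V-v)$ of degree $m_{kl}+\sum_{i\ne k,l}m_{vi}$ such that
\[
g_{kl}(\theta)\equiv\prod_{i\ne v,k,l}(x_k-x_i)^{m_{vi}}\pmod{x_k-x_l},
\]
and $x_k-x_j$ divides $g_{kj}(\theta)$ for each $j\neq l$ such that $v$ is obstructed at $kj$.
\end{lemma}
\begin{proof}
Put $T=\{v,k,l\}$, $g=g_{kl}$ and $\mathfrak p=(x_v-x_k,x_v-x_l)$.
Choose a homogeneous basis $1,\eta_1,\eta_2$ of $D(T)$ such that the $\eta_r$ depend only on differences and have $k$-component zero.
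Put $p_1=g(\eta_2)$ and $p_2=-g(\eta_1)$.
By Saito's criterion \cite{Zie}, after scaling we have
\[
(x_v-x_k)^{m_{vk}}(x_v-x_l)^{m_{vl}}e_v=p_1\eta_1+p_2\eta_2 .
\]
The ideal $(p_1,p_2)=g(D(T))$ lies in $\mathfrak p$, because $d(m_{vk},m_{vl},m_{kl})>m_{kl}$.
It contains $(x_v-x_k)^{m_{vk}}$ and $(x_v-x_l)^{m_{vl}}$.
So it is $\mathfrak p$-primary, and $p_1,p_2$ are coprime.

Let $R=\prod_{i\notin T}(x_v-x_i)^{m_{vi}}$ and $\xi=R(x_v-x_k)^{m_{vk}}(x_v-x_l)^{m_{vl}}e_v\in D(V)$.
Since $D(V)_{\mathfrak p}=D(T)_{\mathfrak p}\oplus S_{\mathfrak p}^{V\setminus T}$, we have $\xi\in(p_1,p_2)D(V)_{\mathfrak p}$.
As $D(V)$ is free and the ideal is primary, $\xi=p_1\xi_1+p_2\xi_2$ with homogeneous $\xi_r\in D(V)$.
On $V-v$ the element $\xi$ vanishes, so there $\xi_1=-p_2\theta$ and $\xi_2=p_1\theta$ for some $\theta\in D(V-v)$.

Write $\xi_1|_T=h_0\cdot1+h_1\eta_1+h_2\eta_2$.
Comparing coefficients in $\xi=p_1\xi_1+p_2\xi_2$ gives $h_1\equiv R$ and $h_2\equiv0$ modulo $p_2$.
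Then $-p_2g(\theta)=g(\xi_1)=-h_1p_2+h_2p_1$ yields $g(\theta)\equiv R$ modulo $\mathfrak p$.

If $v$ is also obstructed at $kj$, then $g_{kj}$ maps $D(V)$ into $\mathfrak p'=(x_v-x_k,x_v-x_j)$.
Since $(p_1,p_2)\not\subseteq\mathfrak p'$, we get $g_{kj}(\theta)\in\mathfrak p'$.
Finally substitute $x_k$ for $x_v$ in $\theta$.
\end{proof}

\begin{corollary}\label{cor:key}
Let $m$ be free and let $v$ be obstructed at $kl$.
Let $X$ be a connected set avoiding $v,k,l$, and put $\mu=\sum_{i\in X}m_{vi}$. Then
\[
d\bigl(m_{kl},m(X,k),m(X,l)\bigr)\le m_{kl}+\mu .
\]
In particular, it is impossible that $m(X,k)$ and $m(X,l)$ both exceed $\mu$ and have sum at least $m_{kl}+2\mu+2$.
Thus a connected set containing no neighbor of $v$ is not obstructed at $kl$.
Consequently the graph of a free multiplicity is chordal.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:key} to $X\cup\{v,k,l\}$ and contract $X$.
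We obtain a nonconstant derivation of degree $m_{kl}+\mu$ on a triple.
For the last assertion, let $k,v,l$ be consecutive vertices of a chordless cycle of length at least four, and let $X$ be the rest of the cycle.
\end{proof}

Let $kl$ be an edge and $Z$ a set avoiding $k$ and $l$.
The ideal $\mathfrak a(Z)\coloneqq g_{kl}(D(Z\cup\{k,l\}))$ is generated by homogeneous polynomials in the differences of the variables of $Z\cup\{k,l\}$.
We say that $Z$ \textbf{raises} $kl$ if $\mathfrak a(Z)\ne S$.
If $Z$ raises $kl$ and $Z+k$ is connected, then $m(Z+k,l)>m_{kl}$.
Conversely, $Z$ raises $kl$ if $m(X,Y)>m_{kl}$ for some disjoint connected sets $X\ni k$ and $Y\ni l$ in $Z\cup\{k,l\}$.
By \eqref{eq:up}, a set obstructed at $kl$ raises $kl$.

\begin{lemma}\label{lem:raise}
Let $m$ be free and let $Z$ raise the edge $kl$.
\begin{enumerate}[(1)]
\item If $Z$ is minimal, then $Z$ is connected, $Z\cup\{k,l\}$ is $2$-connected, and no vertex of $Z$ is free in $Z\cup\{k,l\}$.
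\item A set $Z'$ that is disjoint from $Z$ and not adjacent to it does not raise $kl$.
\item Some $y\in Z$ is adjacent to $k$ and $l$ and satisfies $m_{yk}+m_{yl}>m_{kl}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Derivations with $\theta_k=0$ and $g_{kl}(\theta)=1$ can be glued over the components of $Z$.
They extend by constants beyond a cut vertex, and they extend to a free vertex by Lemma \ref{lem:free}.

(2) Put $T=\{k,l\}$ and $\mathfrak a=\mathfrak a(Z)+\mathfrak a(Z')$. The exact sequence
\[
0\to D(Z\cup Z'\cup T)\to D(Z\cup T)\oplus D(Z'\cup T)\to D(T)\to S/\mathfrak a\to0
\]
shows that $S/\mathfrak a$ has projective dimension at most $2$.
If both sets raise $kl$, then $\mathfrak a$ lies in a prime $\mathfrak p$ of height at most $2$.
For $k\in X\subseteq Z+k$, let $\theta^X\in D(Z\cup T)$ be zero outside $X$ and equal on $X$ to $\prod(x_i-x_j)^{m_{ij}}$, taken over $i\in X$ and $j\in(Z\cup T)\setminus X$.
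The choice $X=\{k\}$ shows that $x_k-x_i\in\mathfrak p$ for some $i\in Z$, and the same holds for some $i'\in Z'$.
If $x_k-x_l\notin\mathfrak p$, then $X=\{i\in Z+k\mid x_k-x_i\in\mathfrak p\}$ gives $g_{kl}(\theta^X)\notin\mathfrak p$, which is absurd.
So $\mathfrak p$ has height at least $3$, a contradiction.

(3) The argument is modelled on Abe's work on plus-one generated arrangements \cite{Abe}.
Assume $V=Z\cup\{k,l\}$, put $\alpha=x_k-x_l$, and obtain $m'$ from $m$ by lowering $m_{kl}$ by one.
Let $\mathfrak c\subseteq S/(\alpha)$ be the ideal of residues of $(\theta_k-\theta_l)/\alpha^{m_{kl}-1}$ for $\theta\in D(m')$.
Then
\[
\mathfrak c\cong\alpha D(m')/\alpha D(m)=\ker\bigl(D(m)/\alpha D(m)\to(S/(\alpha))^V\bigr).
\]
So $\mathfrak c$ is reflexive, hence principal.
Suppose that there is no such $y$. Then no vertex is obstructed at $kl$ for $m'$.
At a prime of height one of $S/(\alpha)$, at most one further variable is identified with $x_k$, so $\mathfrak c$ is locally the unit ideal by Lemma \ref{lem:free}.
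Hence some $\theta\in D(m')$ has $\theta_k-\theta_l=\alpha^{m_{kl}-1}$.
Then $g_{kl}(\alpha\theta)=1$, a contradiction.
\end{proof}

\section{Existence of free vertices}\label{sec:exist}
Throughout this section $m$ is free.

\begin{lemma}\label{lem:four}
Let $\{v,i,j,k\}$ be a clique, and let $I$ be a connected set avoiding $v,j,k$ in which $i$ is the only neighbor of $v$.
Suppose that $m(I,j)\ge m_{vi}+m_{vj}+2$ and $m_{ki}+m_{kj}\ge m_{vi}+m_{vj}$.
Then $v$ is obstructed at neither $ki$ nor $kj$.
\end{lemma}
\begin{proof}
Put $a=m_{vi}$, $b=m_{vj}$, $p=m_{ki}$, $q=m_{kj}$ and $M=m(I,j)$.
We work in $I\cup\{v,j,k\}$ and contract $I$. After this the argument is symmetric in $i$ and $j$.
If $v$ is obstructed at $ki$ only, then $q-p\ge b-a+1$, and we put $q'=q$.
If $v$ is obstructed at both pairs, we may assume $q-p\ge b-a$, and we put $q'=q+1$.

In either case Lemma \ref{lem:key} gives a nonconstant derivation of degree $p+b$ on a triple with multiplicities $p,q',M$.
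We have $q'-p\ge b-a+1$ and $p+q'\ge a+b$, so $q'>b$.
Together with $M\ge a+b+2$, this gives $d(p,q',M)>p+b$, a contradiction.
\end{proof}

In the rest of this section, $K$ is a clique and $L\subseteq K$ is a nonempty set of vertices having no neighbor outside $K$.
We put $U=K\setminus L$.
As in the proof of \cite[Theorem 2.2]{ST}, we look for a free vertex among the vertices of least weight.

\begin{lemma}\label{lem:class}
Let $L_0\subseteq L$ be nonempty with only simple edges, and let $X$ be a connected set disjoint from $L_0$.
Put $H=K\setminus(X\cup L_0)$.
Suppose that there is $\mu$ such that every $v\in L_0$ satisfies the following:
\begin{enumerate}[(a)]
\item $\sum_{i\in X}m_{vi}=\mu\le m(X,v)$;
\item $v$ is obstructed at no pair meeting $X$;
\item $m(X,k)\ge\mu+m_{vk}$ for all $k\in H$.
\end{enumerate}
Then $L_0$ contains a free vertex.
\end{lemma}
\begin{proof}
By (c) and Corollary \ref{cor:key}, no vertex of $L_0$ is obstructed at a pair in $H$.
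Choose $v\in L_0$ minimizing $\sum_{l\in H}m_{vl}$, and suppose that $v$ is not free.
Then $v$ is obstructed at some $kl$ with $k\in L_0$ and $l\in H$, that is, $m_{vl}>m_{kl}$.
By minimality, $m_{kl'}>m_{vl'}$ for some $l'\in H$.
Put $c=m_{kl}$ and $e=m_{vl'}$.

Apply Lemma \ref{lem:key} to $X\cup\{v,k,l,l'\}$ and contract $X$.
We obtain $\theta$ of degree $\mu+c+e$ with $\theta_k\ne\theta_l$.
Since
\[
m(X,l)\ge\mu+c+1,\qquad m(X,l')\ge\mu+e+1,\qquad m_{ll'}\ge m_{vl}+m_{vl'}-1\ge c+e,
\]
$\theta$ is constant on the triple $X,l,l'$.
Hence $\theta_k-\theta_l$ is divisible by $(x_k-x_X)^\mu(x_k-x_l)^c(x_k-x_{l'})^{e+1}$, whose degree is too large.
\end{proof}

We say that a connected set $B$ is \textbf{opposite} to $L$ if it is disjoint from $K$ and every vertex of $U$ has a neighbor in $B$.

\begin{lemma}\label{lem:low}
Let $i,j\in U$ and put $f(k)=m_{ki}+m_{kj}$.
Then $L$ contains a free vertex in each of the following cases:
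\begin{enumerate}[(1)]
\item $U=\{i,j\}$, and $f(v)\le m_{ij}-2$ for some $v\in L$.
\item $K$ is balanced, a set $B$ opposite to $L$ is obstructed at $ij$, and $f(v)<m_{ij}$ for some $v\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu$ be the minimum of $f$ on $L$, attained on $L_0\subseteq L$.
In both cases $f\ge\mu$ on $K\setminus\{i,j\}$.
Fix $v\in L_0$ and put $a=m_{vi}$ and $b=m_{vj}$.
In case (1) let $I=\{i\}$.
In case (2) we may assume $m(B,i)>a$, and we let $I=B+i$.
Then $M\coloneqq m(I,j)\ge\mu+2$, by \eqref{eq:up} in case (2).

By Lemma \ref{lem:four}, every $k\in K\setminus\{i,j,v\}$ satisfies
\[
m_{ki}\ge a+c-1,\qquad m_{kj}\ge b+c-1,\qquad\text{where }c=m_{vk}.
\]
In particular, $f(k)=\mu$ implies $c=1$ and $(m_{ki},m_{kj})=(a,b)$.
So $a$ and $b$ do not depend on the choice of $v$, and the edges in $L_0$ are simple.

We apply Lemma \ref{lem:class} with $X=I+j$.
Condition (a) follows from $d(M,a,b)=\mu$, and (b) has just been shown.
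For $k\in H$, put $p=m(I,k)$ and $q=m_{kj}$. We claim that $p+q>\mu$.
This is clear if $f(k)>\mu$.
Otherwise $k\in U$ and we are in case (2). Then $B$ is obstructed at $ik$, so $p>a$ by \eqref{eq:up}.
Thus $p+q\ge\max(\mu+1,\mu+2c-2)\ge\mu+c$, and $m(X,k)\ge d(M,p,q)\ge\mu+c$.
This is (c).
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that the edges in $L$ are simple, and that $B$ is opposite to $L$ with $m(B,k)\ge m_{vk}-1$ for all $v\in L$ and $k\in U$.
If $m(B,i)\ge m_{vi}+2$ for some $v\in L$ and $i\in U$, then $L$ contains a free vertex.
\end{lemma}
\begin{proof}
Let $\mu$ be the minimum of $m_{vi}$ on $L$, attained on $L_0$.
We apply Lemma \ref{lem:class} with $X=B+i$. Condition (a) is clear.

A vertex $v\in L_0$ is not obstructed at $ik$ for $k\in L$, by minimality.
If it were obstructed at $ik$ with $k\in U$, then so would be $B$, contrary to Corollary \ref{cor:key}.
This proves (b).

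For $k\in L\setminus L_0$ we have $m(X,k)\ge m_{ki}\ge\mu+1$.
For $k\in U-i$ and $c=m_{vk}$, condition (b) gives $m_{ik}\ge\mu+c-1$.
Hence
\[
m(X,k)\ge d\bigl(\mu+2,\ \max(1,c-1),\ \mu+c-1\bigr)\ge\mu+c .\qedhere
\]
\end{proof}

\section{Multiplicities without free vertices}\label{sec:core}
\begin{theorem}\label{thm:core}
A free multiplicity with a $2$-connected graph and without free vertices is balanced.
\end{theorem}

Throughout this section, $m$ is a counterexample with $|V|$ minimal.
Its graph $G$ is chordal by Corollary \ref{cor:key}, and it is not complete by Lemma \ref{lem:low} (1).

We use some standard facts on a $2$-connected chordal graph.
Every edge lies in a triangle.
Let $U$ be a clique with $|U|\ge2$, let $B$ be a component of its complement, and let $N(B)\subseteq U$ be the set of neighbors of $B$.
Then $B\cup N(B)$ is $2$-connected, and some vertex of $B$ is adjacent to all of $N(B)$.
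Deleting a simplicial vertex preserves $2$-connectedness as long as three vertices remain.

\begin{lemma}\label{lem:edge}
Let $kl$ be an edge.
\begin{enumerate}[(1)]
\item If $W=Z\cup\{k,l\}$ is a $2$-connected proper subset of $V$ and no vertex of $Z$ is free in $W$, then $Z$ raises $kl$.
\item Let $\{k,l,v,v'\}$ be a clique with $m_{vv'}\ge2$ such that $\{v,v'\}$ does not raise $kl$.
Then, after possibly interchanging $v$ and $v'$, we have $m_{v'k}+m_{v'l}\le m_{vk}+m_{vl}-2<m_{kl}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $D(W)\to D(\{k,l\})$ is surjective, so it splits and its kernel is free.
Therefore $W$ stays free when $m_{kl}$ is replaced by a very large number.
No vertex of $Z$ was obstructed at $kl$, so all vertices of $Z$ stay obstructed.
A triangle containing $kl$ becomes unbalanced, and $k$ and $l$ become obstructed in it.
This is a smaller counterexample.

(2) By (1), we may assume that $v'$ is free in this clique.
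This gives the first inequality. The second holds because $v$ is not obstructed at $kl$.
\end{proof}

\begin{lemma}\label{lem:side}
Let $U$ be a clique with $|U|\ge2$ and let $B$ be a nonempty set disjoint from $U$.
Suppose that $U\cup B$ is a $2$-connected proper subset of $V$, and that no vertex of $B$ is free in it.
Then $B$ raises an edge of $U$.
If $B$ is connected, it is obstructed at a pair in $U$.
\end{lemma}
\begin{proof}
We prove the first assertion by induction on $|B|$.
We may assume that $B$ is connected and that every vertex of $U$ has a neighbor in $B$.
Among the vertices $y\in B$ adjacent to all of $U$, call those maximizing $\sum_{k\in U}m_{yk}$ \emph{top} vertices.
We may assume that no top vertex is obstructed at a pair in $U$. In particular $|B|\ge2$.

Suppose that $B$ raises no edge of $U$.
By induction applied to $U+y$ and $B-y$, there are a top vertex $y$, a vertex $k\in U$ and a set $Z\subseteq B-y$ raising $yk$.
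Choose them with $|Z|$ minimal, so that Lemma \ref{lem:raise} (1) applies.
If $y$ is not free in $U\cup Z+y$, then it is obstructed at a pair in $Z\cup\{k,l\}$ for some $l\in U-k$.
Then $Z+y$ raises $kl$ by Lemma \ref{lem:edge} (1), a contradiction.

So $y$ is free in $U\cup Z+y$.
A neighbor $y'\in Z$ of $y$ then satisfies $m_{y'l}\ge m_{yl}$ for all $l\in U$.
Hence $y'$ is a top vertex and $m_{y'k}=m_{yk}$.
A homogeneous $\theta\in D(Z+k)$ with $g_{y'k}(\theta)=1$ would extend to $y$ by Lemma \ref{lem:free}.
The extension would have $g_{yk}(\theta)=1$, since $g_{yk}(\theta)$ has degree zero and $\theta_y\equiv\theta_{y'}$ modulo $x_y-x_{y'}$.
Therefore $Z-y'$ raises $y'k$, contrary to minimality.

For the second assertion, let $Z\subseteq B$ be a minimal set raising an edge $kl$ of $U$, and take $y\in Z$ as in Lemma \ref{lem:raise} (3).
If $Z=\{y\}$, then $y$ is obstructed at $kl$.
Otherwise, by the first assertion, $Z-y$ raises an edge of the triangle $\{k,l,y\}$.
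This edge is not $kl$, so say it is $yk$.
Then $m(Z,k)>m_{yk}$ and $m(Z,l)\ge m_{yl}$.
Hence $Z$, and with it $B$, is obstructed at $kl$.
\end{proof}

Let $K$ be a maximal clique, $L$ the set of its vertices with no neighbor outside $K$, and $U=K\setminus L$.
We call $L$ an \textbf{end} if $L\neq\emptyset$ and some component $B$ of $V\setminus K$ is opposite to $L$.
We use the letters $K,U,B$ in this sense.
Distinct ends are disjoint and not adjacent.

Every component $A$ of the complement of a maximal clique contains an end.
Indeed, if $A\cup N(A)$ is a clique, then $A$ is an end.
Otherwise take a maximal clique containing $N(A)$ and a vertex of $A$, and use induction on $|A|$.
In particular, $G$ has at least two ends.

\begin{lemma}\label{lem:simple}
Let $L$ be an end such that $K$ is balanced.
If $B$ is obstructed at a pair $ij$ in $U$, then $m_{vi}+m_{vj}\ge m_{ij}$ for all $v\in L$.
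Moreover, the edges in $L$ are simple.
\end{lemma}
\begin{proof}
The first assertion is Lemma \ref{lem:low} (2).
Such a pair $ij$ exists by Lemma \ref{lem:side}, and $L$ does not raise it by Lemma \ref{lem:raise} (2).
The second assertion now follows from Lemma \ref{lem:edge} (2).
\end{proof}

\begin{lemma}\label{lem:big}
Let $L$ be an end with $|L|\ge2$.
Then $L$ can be replaced by a single vertex $s^*$, with neighbors $U$ and with $m_{s^*k}\le\max_{v\in L}m_{vk}$ for $k\in U$, so that the resulting multiplicity is balanced.
\end{lemma}
\begin{proof}
It suffices to find such a replacement that is free and in which $s^*$ is obstructed.
Indeed, the vertices of $U$ are not simplicial and the other vertices keep their obstructions, so the minimality of $|V|$ applies.
We may therefore assume that no vertex of $L$ is obstructed at a pair in $U$.

Suppose that some $z\in U$ is free in $K$.
For $v\in L$ and $k\in U-z$ we get $m_{zk}+m_{zv}-1\le m_{vk}\le m_{zk}+1-m_{zv}$.
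So all vertices of $L$ have the same multiplicities to $U$.
Since they are not free, $L$ has an edge that is not simple.
This contradicts Lemma \ref{lem:edge} (2), applied to an edge of $U$ raised by $B$.

Hence $K$ has no free vertex. So it is balanced, and the edges in $L$ are simple.
Choose $u\in L$ minimizing $\sum_{k\in U}m_{uk}$.
It is obstructed at some $sk$ with $s\in L$ and $k\in U$, that is, $m_{uk}>m_{sk}$.
By minimality, $m_{sl}>m_{ul}$ for some $l\in U$.
Corollary \ref{cor:key} for this obstruction and $X=\{l\}$ rules out $m_{kl}\ge m_{uk}+m_{sl}-1$.
Now delete the other vertices of $L$ and merge $u$ and $s$ by Lemma \ref{lem:merge}.
The merged vertex is obstructed at $kl$.
\end{proof}

\begin{lemma}\label{lem:end}
For every end $L$, the set $W=V\setminus L$ is balanced.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:big} we may assume $L=\{s\}$.
By minimality we may assume that $W$ has a free vertex $u$, and necessarily $u\in U$.
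Let $J=U-u$, and let $Y$ be the set of neighbors of $u$ outside $K$.
Then $\emptyset\ne Y\subseteq B$, and $m_{yz}\ge m_{uz}$ for $y\in Y$ and $z\in J$.
Fix $y\in Y$, and put $\beta_k=m(B,k)$.

Let $P$ and $Q$ be the sets of $z\in J$ such that $s$, respectively $B$, is obstructed at $uz$.
Both $s$ and $B$ are obstructed at some pair in $U$, the latter by Lemma \ref{lem:side}.
Since $m_{zz'}\ge m_{uz}+m_{uz'}-1$, an obstruction at a pair $zz'$ in $J$ gives one at $uz$ or at $uz'$.
So $P$ and $Q$ are nonempty, and they are disjoint by Corollary \ref{cor:key}.

Let $p\in P$ and $q\in Q$.
Corollary \ref{cor:key} with $X=B+q$, together with \eqref{eq:up} and $q\notin P$, gives
\[
d(m_{up},\,m_{uq}+1,\,m_{pq})\le m_{up}+m_{sq}\le m_{up}+m_{uq}+1-m_{su}.
\]
Since $m_{pq}\ge m_{up}+m_{uq}-1$, we conclude that $m_{su}=1$ and
\begin{equation}\label{eq:pq}
m_{up}+m_{uq}-1\le m_{pq}\le m_{up}+m_{uq}.
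\end{equation}
For $z\in J\setminus Q$ we have $\beta_u+\beta_z\le m_{uz}+1$.
So all edges from $u$ to $Y$ are simple, and
\begin{equation}\label{eq:same}
m_{yz}=\beta_z=m_{uz}\qquad(z\in J\setminus Q).
\end{equation}
Also $P=\{z\in J\mid m_{sz}>m_{uz}\}$.
By Lemma \ref{lem:merge}, replacing $m_{up}$ by $m_{sp}$ for all $p\in P$ gives a free multiplicity $m^*$ on $W$.

We claim that $m^*$ has no free vertex.
The vertex $u$ is obstructed at $yp$.
Vertices outside $K$ keep their obstructions, because none of them is obstructed at $up$ with $p\in P$.
Suppose that $z\in J$ is free for $m^*$.
Its neighbors outside $K$ are then exactly the vertices of $Y$.
The pairs $uy'$ with $y'\in Y$ show that $m^*_{zu}=m_{zy'}=1$, so $z\notin P$ and $m_{zs}=1$.
For $z'\in J-z$ we get
\[
m_{uz'}\le m_{zz'}\le\min(m^*_{uz'},m_{yz'})=m_{uz'} .
\]
Thus $z$ and $u$ are joined by a simple edge and have the same multiplicities to all other vertices.
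Then $V-z$ has no free vertex.
It is $2$-connected, since $u$ and $p$ are adjacent to all other neighbors of $z$.
So $V-z$ is balanced, and hence so is $V$. This contradiction proves the claim.

By minimality, $m^*$ is balanced.
It remains to check, for $m$, the triples $\{u,p,v\}$ in $W$ with $p\in P$.
For $v\in Y$ the multiplicities are $1,m_{up},m_{up}$.
For $v\in J\setminus Q$ they are those of $\{y,p,v\}$, by \eqref{eq:same}.
For $v\in Q$ we use \eqref{eq:pq}.
For any other $v$ we have $m_{uv}=0$ and $m_{vp}\ge m^*_{up}-1\ge m_{up}$.
Moreover $m_{vp}\le\beta_p=m_{up}$ if $v\in B$.
If $v\notin B$, then $m_{vy}=0$, so $m_{vp}\le m_{yp}+1=m_{up}+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
By Lemma \ref{lem:end}, an unbalanced triple meets every end.
Hence there are exactly two ends $L$ and $L'$, and every clique is balanced.
Each component of $V\setminus K$ contains an end, so $B=V\setminus K$, and likewise $B'=V\setminus K'$.
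Lemma \ref{lem:simple} applies to both ends.
Up to symmetry, there are $s\in L$, $t\in L'$ and $i\in U'$ with
\[
m_{ti}\ge m_{si}+2 .
\]

\emph{Case 1: $B=L'$.}
Then $U=U'$ and $B'=L$.
Lemma \ref{lem:gap} for $L$ shows that $m(L',k)\le m_{vk}-2$ for some $v\in L$ and $k\in U$.
Then Lemma \ref{lem:gap} for $L'$ gives the same statement with $L$ and $L'$ interchanged.
By Lemma \ref{lem:big}, both ends are therefore single vertices.

Put $a_k=m_{sk}$ and $b_k=m_{tk}$.
After possibly interchanging $s$ and $t$, choose $i$ with $b_i-a_i=\max_k|b_k-a_k|\geq2$.
If $s$ were obstructed at a pair $ik$, then $t$ would not be, and so $a_k-b_k>b_i-a_i$.
Hence $s$ is obstructed at a pair $kl$ avoiding $i$, and $m_{ik}\ge a_i+a_k-1$, $m_{il}\ge a_i$.
By Lemma \ref{lem:gap} applied to $\{s,t,i,k,l\}$, we may assume $b_k\le a_k-2$.
By Lemma \ref{lem:simple}, $b_k+b_l\ge m_{kl}$.
We claim that $X=\{i,t\}$ satisfies
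\[
m(X,l)>a_i\qquad\text{and}\qquad m(X,l)\ge a_i+m_{kl}-a_k+3 .
\]
If $t$ is not obstructed at $il$, this follows from $m_{il}\ge b_i+b_l-1\ge a_i+1+b_l$.
If $t$ is obstructed at $il$, then Corollary \ref{cor:key} for the set $\{k\}$ gives $\lfloor(m_{il}+m_{ik}+m_{kl})/2\rfloor\le m_{il}+b_k$.
Therefore
\[
m_{il}\ge m_{ik}+m_{kl}-2b_k-1\ge a_i+m_{kl}-a_k+2,
\]
and the claim follows from \eqref{eq:up}.
Since $m(X,k)\ge a_i+a_k-1>a_i$, the claim contradicts Corollary \ref{cor:key} for the obstruction $kl$ at $s$.

\emph{Case 2: $B\ne L'$.}
Then also $B'\ne L$.
As $V\setminus L'$ is balanced, any $b\in B\setminus L'$ satisfies
\begin{equation}\label{eq:near}
m_{bk}\ge m_{vk}-1\qquad(v\in L,\ k\in U).
\end{equation}
So Lemma \ref{lem:gap} and symmetry give
\begin{equation}\label{eq:gap}
m(B,k)\le m_{vk}+1\quad(v\in L,\ k\in U),\qquad m(B',k)\le m_{vk}+1\quad(v\in L',\ k\in U').
\end{equation}
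In particular $i\notin U$.

Put $\alpha_k=\max_{v\in L}m_{vk}$ for $k\in U$.
Since the edges in $L$ are simple, the derivation with $\theta_k=0$ and $\theta_v=(x_v-x_k)^{\alpha_k}$ shows that $m(L,k)=\alpha_k$.
By Lemma \ref{lem:side}, there is a pair $kl$ in $U$ with $\alpha_k+\alpha_l\ge m_{kl}+2$.
By Lemma \ref{lem:raise} (2), $B$ does not raise $kl$.

\emph{Claim.} If $t\in L'$, $i\in U'\setminus U$ and $m_{ti}\ge2$, then $i$ is adjacent to both $k$ and $l$, while $t$ is adjacent to neither.

The vertex $k$ is adjacent to $i$.
This is clear if $k\in K'$, and otherwise it holds because $\{k,t,i\}$ is balanced.
The same applies to $l$.
By \eqref{eq:near}, and since $i$ does not raise $kl$,
\[
m_{kl}\le m_{ik}+m_{il}\le m_{kl}+1 .
\]
Suppose that $t$ is adjacent to both $k$ and $l$.
Then Lemma \ref{lem:edge} (2) gives $m_{tk}+m_{tl}<m_{kl}$.
This contradicts Lemma \ref{lem:simple} for $L'$, because $B'\supseteq L$ is obstructed at $kl$.

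Suppose that $t$ is adjacent to exactly one of them, say $l$.
Then $i$ is not simplicial in $\{k,l,t,i\}$, so $t$ is free there by Lemma \ref{lem:edge} (1).
As $\{t,k,l\}$ is balanced, $m_{il}\ge m_{tl}+1\ge m_{kl}$.
Since $m_{il}\le m_{kl}$, equality holds throughout.
Now $L+k\subseteq B'$, so \eqref{eq:up} gives $m(B',l)\ge m_{kl}+1=m_{tl}+2$.
This contradicts \eqref{eq:gap} and proves the claim.

By the claim, $k,l\notin U'$, and $m_{kl}=1$ because $\{t,k,l\}$ is balanced.
So we may assume $m_{s'k}\ge2$ for some $s'\in L$.
We can now repeat the argument with the two ends interchanged.
It gives $k',l'\in U'\setminus U$, both adjacent to $k$, and $t'\in L'$ with $m_{t'k'}\ge2$.
By the claim for $t'$ and $k'$, the vertex $k'$ is adjacent to $l$.
Thus $X=\{k,l',t'\}$ and $Y=\{l,k'\}$ are connected, and $m(X,Y)\ge2>m_{kl}$.
Hence $B$ raises $kl$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm:multi}}\label{sec:multi}
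We first extend Theorem \ref{thm:ANN} to multiplicities that may vanish.
The proof adapts the arguments of \cite{ANN} and \cite{DiP}.

\begin{proposition}\label{prop:bal}
For a balanced multiplicity $m$, the following are equivalent:
(1) $m$ is free; (2) $m$ satisfies \eqref{eq:DV}; (3) $m$ is of ANN type.
\end{proposition}
\begin{proof}
$(1)\Rightarrow(2)$.
Let $0,d_1,\dots,d_r$ be the exponents of $W$, and let $\bar d$ be the mean of $d_1,\dots,d_r$.
By \cite[Corollary 4.6]{ATW1},
\[
\sum_{a<b}d_ad_b=\sum_{\{i,j,k\}}\lfloor(m_{ij}+m_{jk}+m_{ki})^2/4\rfloor+\sum m_{ij}m_{kl},
\]
where the last sum runs over unordered pairs of disjoint pairs.
We also have $\sum d_a=\sum m_{ij}$.
Expanding as in \cite[Section 3]{DiP} gives $r\,q(W)-\DV(W)=2r\sum(d_a-\bar d)^2\ge0$.

$(2)\Rightarrow(3)$.
The multiplicity $m+2$ is positive and balanced, and it satisfies \eqref{eq:DV}.
By Theorem \ref{thm:ANN} it is free, and $m_{ij}=n_i+n_j+\eps_{ij}$ with $n_i\ge-1$ and $\eps_{ij}\in\{-1,0,1\}$.
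Suppose that $n_v=-1$. Since $m$ is balanced, $\eps_{vi}+\eps_{vj}-\eps_{ij}\ge1$ for all $i,j$.
If no $\eps_{vi}$ equals $-1$, increase $n_v$ by one.
If $\eps_{vi}=-1$, then $n_i\ge2$, and $\eps_{vj}=1$, $\eps_{ij}=-1$ for all other $j$.
In this case increase $n_v$ and decrease $n_i$ by one.
Either change keeps $\eps$ in $\{-1,0,1\}$.
So we may assume that all $n_i\ge0$.
Then $\eps$ is signed-eliminable, by Theorem \ref{thm:ANN} applied to $m+2$.

$(3)\Rightarrow(1)$.
We show that $m$ is free with the exponents given in Theorem \ref{thm:ANN}.
We use induction on $|V|$, and then on the number of nonzero $\eps_{ij}$.
If $\eps=0$, the vertices with $n_v=0$ are free, and we conclude by Lemma \ref{lem:free} and Theorem \ref{thm:ANN}.
Otherwise move the vertices at which $\eps$ vanishes to the front of the order, and let $k$ be the last vertex.

Say that $i$ \emph{needs} $j$ if $\eps_{ij}=\eps_{kj}=-\eps_{ki}\ne0$.
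We choose a vertex $j$ with $\eps_{kj}\ne0$ that no vertex needs.
If some vertex has $n_j=0$ and $\eps_{kj}=-1$, we take it.
No vertex needs it, since $m$ is balanced.
It is unique, since two such vertices would be joined with multiplicity $-1$.
Otherwise let $j_0$ be the last vertex with $\eps_{kj_0}\ne0$.
If $i$ needs $j_0$ and $h$ needs $i$, then $\eps_{hj_0}=\eps_{ij_0}=-\eps_{hi}$, which violates the elimination condition at $j_0$.
So we can take either $j_0$ or a vertex that needs $j_0$.

Replace $\eps_{kj}$ by $0$, obtaining $\eps'$ and $m'\ge0$.
Then $\eps'$ is signed-eliminable for the same order.
A triple that is unbalanced for $m'$ has the form $\{v,k,j\}$.
The elimination conditions at $k$ leave only the possibility $n_v=0$ and $\eps_{vk}=\eps_{vj}=\eps_{kj}=-1$, which our choice of $j$ excludes.
So $m'$ is of ANN type.

Consider the Euler restriction of the larger of $m$ and $m'$ onto $\{x_k=x_j\}$.
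Both are balanced, so by \cite[Proposition 4.1]{ATW2} the multiplicity between the merged vertex and $i$ is
\[
n_k+n_j+n_i+\bigl\lfloor(\max(\eps_{kj},0)+\eps_{ki}+\eps_{ji})/2\bigr\rfloor=n_k+n_j+n_i+\eps_{ji}.
\]
For the equality, note that $\eps_{ji}=\eps_{kj}$ if $\eps_{ki}=\eps_{kj}$, that $\eps_{ji}\in\{0,\eps_{kj}\}$ if $\eps_{ki}=0$, and that $\eps_{ji}\in\{0,-\eps_{kj}\}$ if $\eps_{ki}=-\eps_{kj}$.
So the Euler restriction is of ANN type on $V-k$, with $n_j+n_k$ in place of $n_j$.
By induction, it and $m'$ are free, and its exponents are those of $m'$ with the one belonging to $k$ removed.
The addition--deletion theorem \cite[Theorem 0.8]{ATW2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Modulo constants, $D(m)$ is the direct sum of the modules of the blocks.
By Lemma \ref{lem:free}, a block is free if and only if its core is free.
A nonempty core of a block is $2$-connected, because free vertices are simplicial.
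So the theorem follows from Theorem \ref{thm:core} and Proposition \ref{prop:bal}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}
The following theorem is required.

\begin{theorem}[Ziegler \cite{Zie}, Yoshinaga \cite{Yos1,Yos2}]\label{thm:Y}
Let $H$ be a hyperplane of a central arrangement $\A$.
\begin{enumerate}[(1)]
\item Suppose that $\A$ is essential of rank $3$, and that its Ziegler restriction onto $H$ has exponents $d_1,d_2$.
Write the characteristic polynomial of $\A$ as $(t-1)\chi_0(t)$.
Then $\chi_0(0)\ge d_1d_2$, with equality if and only if $\A$ is free.
\item If $\A$ has rank at least $4$, then it is free if and only if its Ziegler restriction onto $H$ and all its proper localizations at flats in $H$ are free.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:tri}
If $G$ is a triangle, then $\A_\Psi$ is free if and only if the triangle is nested or arithmetic.
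\end{lemma}
\begin{proof}
Let $A=\Psi_{ij}$, $B=\Psi_{jk}$ and $C=\Psi_{ki}$ have sizes $a,b,c$.
Let $T$ be the number of solutions of $p+q+r=0$ in $A\times B\times C$.
Then $\chi_0(0)=ab+bc+ca-T$.

If $c\ge a+b-1$, then $d_1d_2=c(a+b)$, so freeness means $A+B\subseteq-C$.
An arithmetic triangle with these sizes satisfies this inclusion.
Conversely, the inclusion forces $c\ge a+b-1$, since $|A+B|\ge a+b-1$.
We may therefore assume that $a+b-c$, $b+c-a$ and $c+a-b$ are all at least $2$.
Then $T\le\tau(a,b,c)\coloneqq ab+bc+ca-\lfloor(a+b+c)^2/4\rfloor$, and freeness means equality.

We use a classical rearrangement argument.
Order the $\mathbb Q$-span of the three sets by a linear embedding in $\mathbb R$, and remove $\max A$ and $\min B$.
This decreases $\tau$ by $c$.
It decreases $T$ by at most $c$, because the sums involving a removed element are distinct.
So the smaller triple is free if the original one is.
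The same holds if we remove $\min A$ and $\max B$.

We show by induction that a free triple consists of progressions with a common difference.
If $a=b=c=2$, then $T=3$.
So two of the four sums $p+q$ coincide, and the assertion follows.
Otherwise we may assume $a+b-c\ge3$, and hence $a,b\ge3$.
Both smaller triples $(A',B',C)$ consist of progressions with a common difference.
This follows by induction if $a+b-c\ge4$.
If $a+b-c=3$, it follows from $A'+B'=-C$ and the equality case of $|A'+B'|\ge|A'|+|B'|-1$.
Since $c\ge2$ and $a,b\ge3$, the sets $A,B,C$ are progressions with a common difference $\delta$.

For such progressions, remove $\max A$ and $\min B$ repeatedly until $a+b-c\in\{0,1\}$.
This preserves the sum of the three means and the parity of $a+b+c$.
The final triple is free exactly when $A+B\subseteq-C$, that is, exactly when it is arithmetic.
In that case $-C$ is contained in $A+B=(\max A+B)\cup(A+\min B)$ at every earlier stage.
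So each removal decreased $T$ by exactly $c$, and the original triple is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:Y} and induction on the rank, $\A_\Psi$ is free if and only if $m$ and all localizations of rank $3$ at flats in $\{z=0\}$ are free.
Such a localization comes either from two edges, in which case it is supersolvable, or from a triangle.
Thus the equivalence follows from Lemma \ref{lem:tri} and Theorem \ref{thm:multi}.

When all triangles are free, the first case in the proof of Lemma \ref{lem:tri} shows that a vertex of an induced subgraph is free for $m$ exactly when it is $\Psi$-simplicial.
The last assertion therefore follows from Theorem \ref{thm:ss}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:star}]
Supersolvable arrangements are free.
Conversely, suppose that $\A_\Psi$ is free and that some block has a nonempty core $W$.

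Assume that $W$ contains edges of two different stars, spanning a set $W'$ of four vertices.
One perfect matching of $W'$ has total multiplicity at least $4$, and the other two have at most $2$.
Then either $\DV(W')>12$, or $\DV(W')=8$ and $q(W')=0$.
Both contradict \eqref{eq:DV}.

So there is a vertex $0\in W$ such that all edges of $W-0$ are simple.
Give each $v\in W-0$ the weight $m_{v0}$.
The last vertex of a weighted elimination ordering in the sense of \cite{ST} would be free in $W$.
Hence, by the graph-theoretic result \cite[Theorem 2.2]{ST}, there is an induced path $v_1\cdots v_r$ with $r\ge3$ and
\[
m_{v_10}>m_{v_20}=\dots=m_{v_{r-1}0}<m_{v_r0}.
\]
By chordality, $m_{v_20}>0$.
Then both $v_1$ and $\{v_3,\dots,v_r\}$ are obstructed at the pair $\{0,v_2\}$, contrary to Corollary \ref{cor:key}.
So all cores are empty, and $\A_\Psi$ is supersolvable.
\end{proof}

\end{document}
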